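# Depth, Highness and Rates of Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser and Stephan proved that order-deep$_K$ sets and $O(1)$-deep$_C$ sets have high or DNR Turing degree. We find the optimal quantitative form of both statements. A non-high $g$-deep$_K$ set $A$ satisfies $K(A{\upharpoonright}n)/g(n)\to\infty$, and a non-high $O(1)$-deep$_C$ set satisfies $C(A{\upharpoonright}n)\ge\log\log n$ for almost all $n$. The rate $\log\log n$, and every sublinear rate $g$ with $g(2n)=O(g(n))$, is optimal up to constant factors, even if $A$ may be replaced by any set that it computes. Consequently the depth magnitudes form a strict hierarchy under Turing reducibility, and a magnitude forces highness exactly when it is not $o(n)$. We also prove that every $O(1)$-deep$_C$ set is order-deep$_K$. In particular no Martin-Löf random set is $O(1)$-deep$_C$, which answers a question of Moser and Stephan.

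**Keywords:** logical depth, Kolmogorov complexity, DNR degrees, bushy trees.

## 1 Introduction

Bennett [2] proposed logical depth as a way to tell organised information from both triviality and noise. A set is deep when every compressor with a recursive time bound misses the shortest descriptions of its prefixes by a growing margin. The halting problem is deep, while recursive sets and Martin-Löf random sets are not. The size of the margin is called the *depth magnitude*. It can be measured with prefix-free complexity $K$ or with plain complexity $C$.

Moser and Stephan [14] related the magnitude to computational power. They showed that the degrees of sets of linear depth are the high degrees. They also showed that a set is high or computes a diagonally non-recursive (DNR) function whenever it is order-deep$_K$ (the margin exceeds some recursive order) or $O(1)$-deep$_C$ (the margin tends to infinity).

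Their paper ends with two questions. Downey, McInerney and Ng [6] answered the first by building a superlow r.e. $O(1)$-deep$_K$ set, so the dichotomy does not extend to that notion. The second asks whether a Martin-Löf random set can be $O(1)$-deep$_C$. More recently, Bienvenu and Porter [4] proved that members of deep $\Pi^0_1$ classes are order-deep$_K$, that the converse fails, and that almost no oracle computes a deep set. To our knowledge, it has remained open how much power the DNR alternative carries, and whether different sublinear magnitudes differ in power.

We measure this power by initial segment complexity. Call a set *$h$-complex* if its prefixes of length $n$ have $K$-complexity at least $h(n)$ for almost all $n$. If $h$ is a recursive order, such a set computes a recursively bounded DNR function. Our results are as follows.

- **The exact dichotomy for $K$.** Let $f,h$ be recursive orders with $f(n)=o(n)$ and $f(2n)=O(f(n))$. Every $f$-deep$_K$ set is high or $h$-complex if and only if $h=O(f)$. When $h\neq O(f)$, some hyperimmune-free $f$-deep$_K$ set does not even compute an $h$-complex set (Theorems 4.2 and 4.8).
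- **A hierarchy.** The set just mentioned computes no $h$-deep$_K$ set. For example, depth $\sqrt n$ does not suffice to compute a set of depth $\sqrt n\log\log n$. Moreover, an arbitrary recursive magnitude forces highness if and only if it is not $o(n)$ (Corollary 4.9).
- **The dichotomy for $C$.** Every $O(1)$-deep$_C$ set $A$ is high or satisfies $C(A{\upharpoonright}n)\ge\log\log n$ for almost all $n$. This rate is optimal up to a constant factor, in the same strong sense (Theorems 3.5 and 5.1).
- **Plain depth is the stronger notion.** Every $O(1)$-deep$_C$ set is order-deep$_K$, with magnitude $\log^*n$ (Theorem 3.1). This answers the second question of [14] negatively. The converse fails even up to Turing reducibility (Corollary 4.10).

The two lower bounds on complexity refine arguments from [14]. The main work lies in their optimality and in Theorem 3.1. The closest precedents for the optimality results are the hierarchy of DNR functions of Ambos-Spies, Kjos-Hanssen, Lempp and Slaman [1] and the non-extraction theorems of Miller [13] and Hudelson [7]. Those theorems do not address depth, which does not follow from large complexity. Our construction uses Kumabe's bushy trees [11], in the form developed by Khan and Miller [9].

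## 2 Preliminaries

The standard facts below can be found in [5]. Logarithms have base 2. An *order* is a non-decreasing unbounded function $\mathbb N\to\mathbb N$. Expressions such as $\log\log n$, when used as orders, are rounded down and given the value 1 on small arguments. A *time bound* is a recursive order. Requiring time-constructibility, as in [14], gives the same depth notions. Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$, and let $\log^*n$ be the least $j$ with $n\le \mathrm{tow}(j)$.

Our universal machines simulate any other machine of their kind with a constant increase in program length and a recursive slowdown. A program of length $l$ runs for at least $l$ steps. We write $K_s(x)$ for the least length of a program printing $x$ within $s$ steps, or $\infty$ if there is none, and put $K^t(x)=K_{t(|x|)}(x)$. The notation for $C$ is analogous. The functions $K^t$ and $C^t$ are recursive, $\sum_x2^{-K^t(x)}\le1$, and $C(x)\le K(x)+O(1)$. Prefixing a plain program with its length shows that for each time bound $t$ there is a time bound $t'$ with

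$$K^{t'}(x)\le C^t(x)+2\log(C^t(x)+1)+O(1).\tag{1}$$

We use the *coding theorem*: if $Q\ge0$ is a function on strings that is approximable from below and has finite sum, then $K(x)\le-\log Q(x)+O(1)$.

**Definition 2.1** ([2, 14]). A set $A$ is *$g$-deep$_K$* if for every time bound $t$ and almost all $n$,
$$K^t(A{\upharpoonright}n)-K(A{\upharpoonright}n)\ge g(n).$$
It is *order-deep$_K$* if this holds for some recursive order $g$. Extending the convention for $O(1)$-depth, we call $A$ *$O(g)$-deep$_K$* if it is $cg$-deep$_K$ for every $c\in\mathbb N$. The notions with subscript $C$ are defined likewise.

By Martin's domination theorem, if $A$ is not high and $F\le_TA$, then some time bound $t$ satisfies $t(k)\ge F(k)$ for infinitely many $k$. A set is *hyperimmune-free* if every function that it computes has a recursive bound. Such a set computes no high set.

Complex sets were related to DNR functions by Kjos-Hanssen, Merkle and Stephan [10]. We recall the easy direction. Let $A$ be $h$-complex for a recursive order $h$, and map $e$ to $A{\upharpoonright}n$ for the least $n$ with $h(n)\ge e$. Since $K(\Phi_e(e))=O(\log e)$ whenever $\Phi_e(e)$ converges, a finite variant of this map is a recursively bounded DNR function.

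An order $f$ is *moderate* if $f(2n)=O(f(n))$. A class is *negligible* if the oracles computing a member of it form a Lebesgue null set. All deep $\Pi^0_1$ classes are negligible [3].

For a measure $\mu$ and a set $W$ of strings, $\mu(W)$ is the measure of the class of sequences with a prefix in $W$. A probability measure is *exact* if $x\mapsto\mu(x)$ is a recursive function into the positive rationals. Every finite computable measure $\nu$ satisfies $\nu=O(\mu)$ for some exact $\mu$. To see this, add Lebesgue measure to $\nu$ and normalise, obtaining $\nu'$. Choose the conditional probabilities $\mu(x0)/\mu(x)$ and $\mu(x1)/\mu(x)$ to be rationals that are at least $1-2^{-|x|-2}$ times those of $\nu'$. Then $\mu\ge\nu'/2$.

## 3 $C$-Depth

We first show that an unbounded margin for $C$ forces a recursive rate of growth of the margin for $K$. We then bound the complexity of non-high $O(1)$-deep$_C$ sets from below.

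### 3.1 $O(1)$-deep$_C$ implies order-deep$_K$

In [14] it is shown that Martin-Löf random sets are not order-deep$_C$ and that 2-random sets are not $O(1)$-deep$_C$. Since Martin-Löf random sets are not $O(1)$-deep$_K$ [2], the next theorem implies both facts.

**Theorem 3.1.** *Every $O(1)$-deep$_C$ set is $O(\log^*n)$-deep$_K$.*

The length of a plain program can itself store a string, as in Martin-Löf's theorem on complexity oscillations [12]. We adapt this device to an arbitrary exact measure and then iterate it.

**Lemma 3.2.** *Let $\mu$ be exact. From a string $\sigma$ and a number $M$ one can compute a set $D$ of fewer than $2^{M+2}$ extensions of $\sigma$, each shorter than $|\sigma|+2^M$, with the following property. For every $E\subseteq D$, the sequences extending $\sigma$ whose prefixes in $D$ all lie in $E$ have measure at most $|E|\,2^{-M}\mu(\sigma)$.*

**Proof.** For $x\succeq\sigma$ put $v(x)=\mu(x)/\mu(\sigma)$ and $w(x)=\min\{1,2^{-M}/v(x)\}$. Let
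$$D=\Big\{x\succeq\sigma:\sum_{\sigma\preceq y\prec x}w(y)<1\Big\}.$$
Since $w\ge2^{-M}$, the length bound holds and $D$ can be computed. For every $X\succ\sigma$, the sum of $w$ over the prefixes of $X$ in $D$ lies in $[1,2)$. Integration gives $\sum_{x\in D}v(x)w(x)<2$.

If $w(x)<1$ then $v(x)w(x)=2^{-M}$, so $D$ has fewer than $2^{M+1}$ such members. Every other member of $D$ is $\sigma$ or a one-bit extension of one of them, and so is each of these members themselves. Hence $|D|\le1+2(2^{M+1}-1)<2^{M+2}$.

If all prefixes of $X$ in $D$ lie in $E$, then the sum of $w$ over the prefixes of $X$ in $E$ is at least 1. By Markov's inequality, the relative measure of these $X$ is at most $\sum_{x\in E}v(x)w(x)\le|E|2^{-M}$. ∎

**Lemma 3.3.** *Let $A$ be $O(1)$-deep$_C$, let $\mu$ be exact and let $c\in\mathbb N$. There are a constant $j_0$ and uniformly r.e. sets $W_r$ of strings of length at most $\mathrm{tow}(3r+j_0)$ such that $\mu(W_r)\le2^{-cr}$ and each $W_r$ contains a prefix of $A$.*

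**Proof.** Let $M(\sigma)$ be the number with binary expansion $1\sigma$, and let $D(\sigma)$ be the set given by Lemma 3.2 for $\sigma$ and $M(\sigma)$. Consider the machine that, on an input of length $M(\sigma)+2$, recovers $\sigma$ from this length and reads the input as the index of a member of $D(\sigma)$, which it prints.

An output of length $n$ can only come from a string $\sigma$ with $|\sigma|\le n$. The running time is therefore bounded by a recursive function of the output length. So there are a time bound $t$ and a constant $b$ such that
$$C^t(x)\le M(\sigma)+b\qquad\text{for all }\sigma\text{ and all }x\in D(\sigma).$$

Let $E(\sigma)=\{x\in D(\sigma):C(x)<M(\sigma)-c\}$. These sets are uniformly r.e., and $|E(\sigma)|\le2^{M(\sigma)-c}$. As $A$ is $O(1)$-deep$_C$, there is $L_0\ge2$ such that, whenever $\sigma\prec A$ and $|\sigma|\ge L_0$, every prefix of $A$ in $D(\sigma)$ lies in $E(\sigma)$.

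Put $L_{r+1}=L_r+2^{2^{L_r+1}}$ and $W_0=\{A{\upharpoonright}L_0\}$. Enumerate a string $\tau$ of length $L_{r+1}$ into $W_{r+1}$ if $\sigma=\tau{\upharpoonright}L_r$ is in $W_r$ and every prefix of $\tau$ in $D(\sigma)$ is in $E(\sigma)$. By induction, $A{\upharpoonright}L_r\in W_r$.

The members of $D(\sigma)$ are shorter than $L_{r+1}$, so Lemma 3.2 gives $\mu(W_{r+1})\le2^{-c}\mu(W_r)$. Finally $L_{r+1}\le2^{2^{2^{L_r}}}$, so we may take $j_0=\log^*L_0$. ∎

**Proof of Theorem 3.1.** Let $A$ be $O(1)$-deep$_C$, and fix a time bound $t$ and $c\in\mathbb N$. Let $Z_j$ be the finite set of strings $x$ with $\log^*|x|=j$. For all $j$ and $x\in Z_j$, place mass $2^{-j-K^t(x)}$ on the sequence $x0^\omega$. The indices $j>J$ contribute at most $2^{-J}$ in total, so this defines a finite computable measure $\nu$. Choose an exact $\mu$ with $\nu=O(\mu)$, and apply Lemma 3.3 with the constant $4(c+3)$.

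Let $Q(x)=2^{(c+1)j-K^t(x)}$ if $x\in Z_j$ has a prefix in $W_{\lfloor j/4\rfloor}$, and let $Q(x)=0$ otherwise. Then $Q$ is approximable from below, and
$$\sum_{x\in Z_j}Q(x)\le2^{(c+2)j}\,\nu(W_{\lfloor j/4\rfloor})=O(2^{-j}).$$
For large $n$ and $j=\log^*n$ we have $n>\mathrm{tow}(j-1)\ge\mathrm{tow}(3\lfloor j/4\rfloor+j_0)$. Thus $A{\upharpoonright}n$ has a prefix in $W_{\lfloor j/4\rfloor}$, and the coding theorem yields
$$K(A{\upharpoonright}n)\le K^t(A{\upharpoonright}n)-(c+1)\log^*n+O(1).\qquad∎$$

**Corollary 3.4.** *No set that is Martin-Löf random for a computable probability measure is $O(1)$-deep$_C$.*

**Proof.** Bound the measure by a multiple of an exact one. After a shift of indices, Lemma 3.3 with $c=1$ gives a Martin-Löf test covering any given $O(1)$-deep$_C$ set. ∎

### 3.2 Depth implies highness or complexity $\log\log n$

The next result sharpens [14, Theorem 3.3]. As in that proof, we pass to a prefix whose length is incompressible.

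**Theorem 3.5.** *If $A$ is $O(1)$-deep$_C$ and not high, then $C(A{\upharpoonright}n)\ge\log\log n$ for almost all $n$.*

**Proof.** Suppose that $A$ is not high and that the conclusion fails. Call a plain program $\pi$ *short* if it prints some $A{\upharpoonright}N$ with $|\pi|<\log\log N$. The short programs form an infinite set which is r.e. in $A$. Let $F(k)$ be the running time of the first short program of length at least $k$ to be enumerated. Some time bound $t$ satisfies $t(k)\ge F(k)$ infinitely often. Hence infinitely many short programs $\pi$ halt within $t(|\pi|)$ steps.

Take such a $\pi$ with $|\pi|\ge2$ and output $A{\upharpoonright}N$. Write $\pi=\pi'\beta$ with $|\beta|=2$, and let $m$ have binary expansion $1\pi'$. Then $m<2^{|\pi|-1}<\frac12\log N$, so $2^{m+1}\le N$. By counting, some $n\in[2^m,2^{m+1})$ has $C(n)\ge m$. Therefore $C(A{\upharpoonright}n)\ge m-O(1)$.

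On the other hand, the string consisting of $\beta$ and the last $m$ binary digits of $n$ determines $m$, $n$ and $\pi$. Running $\pi$ for $t(|\pi|)$ steps and truncating its output produces $A{\upharpoonright}n$, in time bounded by a recursive function of $n$. So one time bound $t'$ satisfies $C^{t'}(A{\upharpoonright}n)\le m+O(1)$ for all these $n$. There are infinitely many of them, so $A$ is not $O(1)$-deep$_C$. ∎

Section 5 shows that this rate is optimal.

## 4 $K$-Depth

We begin with the lower bound on the complexity of non-high deep sets. We then construct deep sets whose computational power does not exceed this bound, and derive the hierarchy.

### 4.1 Depth implies highness or large complexity

The following theorem contains both the dichotomy [14, Theorem 4.2] and the fact that linear depth implies highness [14, Theorem 4.1]. Its proof carries out the argument for the latter at an arbitrary magnitude.

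**Theorem 4.1.** *Let $g$ be a recursive order. If $A$ is $g$-deep$_K$ and not high, then $K(A{\upharpoonright}n)/g(n)\to\infty$. The same holds with $C$ in place of $K$.*

**Proof.** Otherwise there is a least $c\in\mathbb N$ such that $K(A{\upharpoonright}n)\le cg(n)$ infinitely often. Clearly $c\ge1$. Let $F(k)$ be the least $s$ such that $K_s(A{\upharpoonright}n)\le cg(n)$ for some $n\in[k,s]$. Then $F\le_TA$, so some time bound $t$ satisfies $t(k)\ge F(k)$ infinitely often.

For such $k$ and a corresponding $n$ we have $t(n)\ge F(k)$, whence $K^t(A{\upharpoonright}n)\le cg(n)$. Depth now gives $K(A{\upharpoonright}n)\le(c-1)g(n)$ infinitely often, contradicting the choice of $c$. The proof for $C$ is identical. ∎

### 4.2 A deep set of little computational power

The next theorem shows that no faster rate can be guaranteed anywhere below a deep set.

**Theorem 4.2.** *Let $f$ be a moderate recursive order with $f(n)=o(n)$, and let $h$ be a recursive order with $h\ne O(f)$. There is a set $A$ such that*

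1. *$A$ is $O(f)$-deep$_K$;*
2. *$A$ is hyperimmune-free;*
3. *$A$ computes no $h$-complex set;*
4. *$A$ computes no member of a negligible $\Pi^0_1$ class.*

We force with recursive trees from which a small r.e. set of nodes is removed, as in [9]. Depth is obtained by thinning the tree. To keep complexity low, we also preserve infinitely many levels from which on the tree is wide enough to fix a long output at little cost.

**Levels.** We may assume that $f\ge1$ and that $f(2n)\le af(n)$ for all $n$, where $a\ge2$. Let $n_0=1$, let $n_{j+1}$ be the least $n\ge2n_j$ with $f(n)\ge2f(n_j)$, and put $f_j=f(n_j)$. Either $n_{j+1}=2n_j$ or $f(n_{j+1}-1)<2f_j$. Consequently
$$2f_j\le f_{j+1}\le2af_j,\qquad f_j\ge2^j,\qquad\sum_{j<i}f_j\le f_i.\tag{2}$$

Next we fix an infinite recursive set $I_0$ and recursively given lengths $m_i\le n_i$, for $i\in I_0$, such that
$$m_i\to\infty,\qquad n_i/m_i\to\infty,\qquad h(m_i)/f_i\to\infty\qquad(i\in I_0).\tag{3}$$
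At step $r\ge1$, search for $i$ and $m$, both larger than the previous choices, with $rm\le n_i$ and $rf_i\le h(m)$. Put $i$ into $I_0$ and set $m_i=m$. The search succeeds: if $m$ is large and $i$ is least with $n_i\ge rm$, then $f_i\le2af(rm)\le2a^{1+\lceil\log r\rceil}f(m)$, and $h(m)/f(m)$ is unbounded.

**Bushy trees.** A *node of level $j$* is a string of length $n_j$. Its *children* are its extensions of level $j+1$. For $q:\mathbb N\to\mathbb N$, a *$q$-tree above* a node $\rho$ is a finite tree of nodes with root $\rho$ in which each non-leaf of level $j$ has at least $2^{q(j)}$ children. A set $B$ of nodes is *$q$-big above $\rho$* if it contains all leaves of some $q$-tree above $\rho$. Otherwise it is *$q$-small above $\rho$*.

Smallness persists when $B$ shrinks or $q$ grows. For r.e. $B$ and recursive $q$, bigness is uniformly r.e. We use two standard facts [9].

- **(B1)** If $B$ is $q$-small above $\rho$, then every $q$-tree above $\rho$ has a leaf above which $B$ is $q$-small. Such a leaf is not in $B$.
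- **(B2)** If a union of $2^m$ sets is $(q+m)$-big above $\rho$, then one of these sets is $q$-big above $\rho$.

For (B1), if there were no such leaf, attaching witnessing trees to all leaves would make $B$ big above $\rho$. For (B2), label each leaf of a witnessing tree by a set containing it. Working towards the root, give each node a most frequent label among its children. The nodes connected to the root through its own label form the required tree.

**Conditions.** Write $kf$ for the function $j\mapsto kf_j$. A *condition* is a tuple $(T,B,k,I)$ with the following properties.

- **(T1)** $T$ is a recursive tree of nodes with some root $\sigma$. Each node of $T$ of level $j$ has exactly $2^{p(j)}$ children in $T$, for a recursive function $p$ called the *profile*. Also $k\in\mathbb N$, and $p(j)\ge kf_j$ from the level of $\sigma$ on.
- **(T2)** $B\subseteq T$ is r.e., closed under extension within $T$, and $kf$-small above $\sigma$.
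- **(T3)** $I\subseteq I_0$ is infinite and recursive. For every $r$, almost all $i\in I$ satisfy $p(j)\ge r(m_i+f_j)$ for all $j\ge i$.

In particular, (T3) gives $p(j)/f_j\to\infty$. A *path of the condition* is an infinite path through $T$ with no node in $B$. One condition *extends* another if each of its paths is a path of the other.

A node $\rho\in T$ is *safe* if $B$ is $kf$-small above $\rho$. Restricting $T$ and $B$ to the extensions of a safe node gives an extension of the condition. By (B1), there are safe nodes at every level from that of $\sigma$ on. Since $B$ is closed under extension, König's lemma shows that the paths of a condition form a nonempty closed class.

The initial condition has all nodes extending the string $0$ as its tree, with $B=\emptyset$, $k=0$ and $I=I_0$. Its profile is $n_{j+1}-n_j\ge n_j$, so (T3) follows from (3) and $f(n)=o(n)$.

In the next five lemmas, $(T,B,k,I)$ is a condition with profile $p$.

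**Lemma 4.3.** *Let $B\subseteq B'\subseteq T$, with $B'$ r.e. and closed under extension within $T$. Suppose that $B'$ is $q$-small above some $\rho\in T$, where $q(j)=O(f_j)$ and $q\le p$ from the level of $\rho$ on. Then there is an extension whose paths have no node in $B'$.*

**Proof.** Choose $k'$ with $q\le k'f$. Choose a level $j_0$ above that of $\rho$ such that $p(j)\ge k'f_j$ for $j\ge j_0$. The extensions of $\rho$ in $T$ up to level $j_0$ form a $q$-tree. By (B1), $B'$ is $q$-small, and hence $k'f$-small, above some $\tau\in T$ of level $j_0$. Restrict $T$ and $B'$ to the extensions of $\tau$, replace $k$ by $k'$, and keep $I$. ∎

The next lemma secures depth. Compressing the strings in a set of small time-bounded weight is a familiar device [4, 8].

**Lemma 4.4.** *For every time bound $t$ there is an extension whose paths $X$ satisfy*
$$K^t(X{\upharpoonright}n)-K(X{\upharpoonright}n)\ge p(j)/2-O(1)$$
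*for all large $j$ and all $n\in[n_{j+1},n_{j+2})$.*

**Proof.** Choose $j_0$, at least the level of the root, with $p(j)\ge2kf_j$ for $j\ge j_0$. Put $d_j=\lfloor p(j)/2\rfloor$. Define the weight of a node $\tau$ of level $j+1$ as the rational number
$$\sum\{2^{-K^t(x)}:x\succeq\tau,\ |x|<n_{j+2}\}.$$
Let $T'$ agree with $T$ up to level $j_0$. For $j\ge j_0$, each node of $T'$ of level $j$ keeps its $2^{p(j)-d_j}$ lightest children in $T$, with ties broken lexicographically. The new profile is at least $p/2$, so $(T',B\cap T',k,I)$ is a condition extending the given one.

Let $Q(x)=2^{d_j-K^t(x)}$ if $j\ge j_0$, $n_{j+1}\le|x|<n_{j+2}$ and $x{\upharpoonright}n_{j+1}\in T'$. Let $Q(x)=0$ otherwise. The children kept by a node of level $j$ carry at most a fraction $2^{-d_j}$ of the weight of all its children in $T$. Hence $\sum_xQ(x)\le\sum_x2^{-K^t(x)}\le1$, and the coding theorem gives the claim. ∎

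The following lemma adapts the totality argument of [9] so that (T3) is preserved.

**Lemma 4.5.** *For every Turing functional $\Phi$ there is an extension such that either $\Phi^X$ is partial for all its paths $X$, or $\Phi^X$ is total and recursively bounded for all its paths $X$.*

**Proof.** Let $H_x=\{\tau\in T:\Phi^\tau(x){\downarrow}\}$, and for $M\ge1$ let $q_M(j)=\min\{p(j),Mf_j\}$. If some $B\cup H_x$ is $q_M$-small above some node of $T$, then Lemma 4.3 gives the first alternative. So assume that these sets are big for all $x$, all $M$ and all nodes of $T$.

We recursively construct levels $i_0<i_1<\cdots$ in $I$, a non-decreasing function $M(j)$ for $j\ge i_0$, and a subtree $T'$. The subtree agrees with $T$ up to level $i_0$, and from there on it has profile
$$p'(j)=\min\{p(j),M(j)f_j\}.$$
Start with any $i_0\in I$ above the level of the root, and put $M(i_0)=k+1$.

At stage $x$, both $T'$ and $M$ are defined up to level $i_x$. Above each node of $T'$ of that level, search for a $q_{M(i_x)}$-tree whose leaves have all been enumerated into $B$ or $H_x$. These trees lie in $T$. Prune them to have exactly the required branching, and let $e$ be the highest level of a leaf. Choose $i_{x+1}>e$ in $I$ and extend $M$ so that
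$$M\text{ is constant on }[i_x,e],\qquad M(i_{x+1})\ge(x+1)(m_{i_{x+1}}+1).\tag{4}$$
Put the trees found into $T'$. Continue their leaves inside $T$, with profile $p'$, up to level $i_{x+1}$.

We check that $(T',B\cap T',k,\{i_0,i_1,\dots\})$ is a condition. Property (T1) holds because $M(j)\ge k$, and (T2) is inherited. For $j\ge i_x$ we have $M(j)f_j\ge x(m_{i_x}+f_j)$. Together with (T3) for $p$, this gives (T3) for $p'$.

A path $X$ of this condition passes through a leaf found at stage $x$. That leaf is not in $B$, so it was enumerated into $H_x$. Thus $\Phi^X(x)$ converges to one of the finitely many values seen at stage $x$, and their maximum is a recursive bound. ∎

We now use the wide levels. The search for a common output value below follows an idea from [1].

**Lemma 4.6.** *For every functional $\Phi$ and every $N$ there is an extension such that, for each of its paths $X$, if $\Phi^X$ is a set then $K(\Phi^X{\upharpoonright}m)<h(m)$ for some $m\ge N$.*

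**Proof.** Form a recursive subtree of $T$ by keeping only the leftmost $2^{kf_j}$ children of each retained node of level $j$. By (B1), this subtree has a safe node $\rho_i$ at each large level $i$. By (2), it has at most $2^{kf_i}$ nodes of level $i$. Hence
$$K(\rho_i)\le kf_i+O(\log i)=O(f_i).$$

For a binary string $y$, let $G_y$ be the set of $\tau\in T$ such that $\Phi^\tau(x){\downarrow}=y(x)$ for all $x<|y|$. Define a partial recursive function $\psi$ as follows. Given $\rho\in T$ of level $i\in I$, search for $y\in\{0,1\}^{m_i}$ such that $B\cup G_y$ is $kf$-big above $\rho$, and output the first one found.

Whenever $\psi(\rho_i)$ is defined, its complexity is $O(f_i)$, with a constant independent of $i$. By (3) and (T3), we can fix $i\in I$ so large that this bound is below $h(m_i)$, that $m_i\ge N$, and that $p(j)\ge kf_j+m_i$ for all $j\ge i$.

Suppose first that $y=\psi(\rho_i)$ is defined. By (B1), the witnessing tree has a safe leaf $\tau$. Since $\tau\notin B$, we have $\tau\in G_y$. Restrict the condition to $\tau$. Every path $X$ then has $\Phi^X{\upharpoonright}m_i=y$, and $K(y)<h(m_i)$.

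Suppose next that $\psi(\rho_i)$ is undefined. By (B2), the union of the sets $B\cup G_y$ over $y\in\{0,1\}^{m_i}$ is $(kf+m_i)$-small above $\rho_i$. Lemma 4.3 gives an extension whose paths avoid this union. For these paths $\Phi^X$ is not a set. ∎

**Lemma 4.7.** *For every functional $\Phi$ and every negligible $\Pi^0_1$ class $P$ there is an extension with no path $X$ satisfying $\Phi^X\in P$.*

**Proof.** By Lemma 4.5 we may assume that $\Phi$ is total on all paths. After restricting to a safe node of high level, we may also assume that $p(j)\ge(k+1)f_j$ from the root on.

A safe node of level $j$ has fewer than $2^{kf_j}$ unsafe children, since otherwise $B$ would be big above it. Use fair coin tosses to walk through $T$, choosing each child uniformly. The walk meets only safe nodes with probability at least
$$1-\sum_j2^{-f_j}\ge1-\sum_j2^{-2^j}>0.$$
Since $P$ is negligible, some path $X$ consisting of safe nodes has $\Phi^X\notin P$. As $\Phi^X$ is total and $P$ is closed, some node of $X$ already fixes enough of the output to exclude $P$. Restrict the condition to that node. ∎

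**Proof of Theorem 4.2.** Starting from the initial condition, apply Lemmas 4.4–4.7 successively to all of their countably many instances. By compactness, some set $A$ is a path of every condition in the resulting sequence.

For $n\in[n_{j+1},n_{j+2})$ we have $f(n)=O(f_j)$ by (2), while every profile satisfies $p(j)/f_j\to\infty$. Thus Lemma 4.4 gives item 1. Lemmas 4.5, 4.6 and 4.7 give items 2, 3 and 4 respectively. ∎

Bienvenu and Porter [4] separated order-depth from membership in a deep $\Pi^0_1$ class. Items 2 and 4 show more: a non-high order-deep$_K$ set need not even compute a member of such a class.

### 4.3 The magnitudes form a hierarchy

Together, the last two theorems give the exact form of the dichotomy.

**Theorem 4.8.** *Let $f$ be a moderate recursive order with $f(n)=o(n)$, and let $h$ be a recursive order. The following are equivalent:*

1. *$h=O(f)$.*
2. *Every $f$-deep$_K$ set is high or $h$-complex.*
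3. *Every $O(f)$-deep$_K$ set is high or computes an $h$-complex set.*
4. *Every $O(f)$-deep$_K$ set computes an $h$-deep$_K$ set.*

**Proof.** Theorem 4.1 gives $1\Rightarrow2$. The implications $2\Rightarrow3$ and $1\Rightarrow4$ are immediate. For $4\Rightarrow3$, an $h$-deep$_K$ set computed by a non-high set is itself non-high, and so it is $h$-complex by Theorem 4.1. Finally, Theorem 4.2 gives $3\Rightarrow1$. ∎

The threshold for highness needs no regularity assumption.

**Corollary 4.9.** *Let $g$ be a recursive order. If $g(n)\neq o(n)$, then all $g$-deep$_K$ sets and all $g$-deep$_C$ sets are high. If $g(n)=o(n)$, then some hyperimmune-free set is both $g$-deep$_K$ and $g$-deep$_C$.*

**Proof.** The first claim follows from Theorem 4.1, since strings of length $n$ have complexity $O(n)$. For the second, put $g_1(n)=g(n)+\lceil\log(n+1)\rceil$ and
$$f(n)=\max\Big(\{1\}\cup\big\{\lceil g_1(m)\min\{1,n^2/m^2\}\rceil:m\ge1\big\}\Big).$$
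Fix $b$ with $g_1(m)\le bm$ for all $m\ge1$. Terms with $m>bn^2$ are at most 1, so $f$ is a recursive order. For $n\ge1$ we have $f(2n)\le4f(n)$ and
$$g_1(n)\le f(n)\le1+n\sup_{m\ge n}g_1(m)/m=o(n).$$

Theorem 4.2, with $h(n)=n$, gives a hyperimmune-free $O(f)$-deep$_K$ set. For all sufficiently large time bounds $t$ we have $C^t(x)\le|x|+O(1)$, and (1) gives
$$C^t(x)-C(x)\ge K^{t'}(x)-K(x)-O(\log|x|).$$
So this set is $g$-deep$_C$ as well. ∎

It is observed in [14] that order-deep$_K$ sets need not be order-deep$_C$. We can now separate the two kinds of depth up to Turing reducibility.

**Corollary 4.10.** *There is an order-deep$_K$ set that computes no $O(1)$-deep$_C$ set.*

**Proof.** Apply Theorem 4.2 with $f(n)=\log\log\log n$ and $h(n)=\frac12\log\log n$. An $O(1)$-deep$_C$ set computed by the resulting set would be non-high, and hence $h$-complex by Theorem 3.5. ∎

## 5 The Optimal Rate for $C$-Depth

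Converting $K$-depth into $C$-depth by (1) costs the logarithm of the complexity. On the wide levels of our trees this can be about $\log n$, which far exceeds $\log\log n$. We absorb this cost by letting the trees widen gradually.

**Theorem 5.1.** *Let $h$ be a recursive order with $h(n)\ne O(\log\log n)$. There is a hyperimmune-free $O(\log\log n)$-deep$_C$ set that computes no $h$-complex set.*

**Proof.** Use the construction of Section 4.2 with $f(n)=\log\log n$. Then $f_j=2^j$, and $n_j=2^{2^{2^j}}$ for $j\ge1$. Add the following requirement on conditions:

- **(T4)** $\log\sum_{l\le j+1}p(l)=o(p(j))$.

The initial condition satisfies (T4), since its profile is at least $n_{j+1}/2$ and $\log n_{j+2}=(\log n_{j+1})^2$. Lemmas 4.3 and 4.6 keep the profile. Lemma 4.4 halves it from some level on, which preserves (T4).

In Lemma 4.5 we make the choice in (4) as follows. Keep $M$ constant up to level $e$. Then put $M(j+1)=2^{M(j)}$ for $j=e,e+1,\dots$, until reaching a level $i\in I$ with $i>e$ and $M(i)\ge(x+1)(m_i+1)$. Take this level as $i_{x+1}$. It is eventually reached, because $m_i\le n_i$ and iterated exponentiation outgrows $n_i$.

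With this choice, $M(j+1)\le2^{M(j)}$ for all $j\ge i_0$. Therefore
$$\log\sum_{l\le j+1}p'(l)\le M(j)+j+O(1)=o(M(j)f_j).$$
The left side is also $o(p(j))$, because $p'\le p$. Hence it is $o(p'(j))$, and (T4) is preserved.

It remains to meet the depth requirement for a time bound $t$, starting from a condition with tree $T$ and profile $p$. Let $x$ be a prefix of a path of $T$ with $n_{j+1}\le|x|<n_{j+2}$. It can be described by its length together with the choices of children up to level $j+2$. This description can be decoded within a recursive time bound in $|x|$. Enlarging $t$ only strengthens the requirement, so we may assume that for all such $x$,
$$C^t(x)\le\sum_{l\le j+1}p(l)+O(\log n_{j+2}).$$
By (T4) and $\log\log n_{j+2}=4f_j=o(p(j))$, we get $\log(C^t(x)+1)=o(p(j))$.

Apply Lemma 4.4 to the time bound $t'$ from (1). If $x$ is a prefix of a path of the resulting extension, with $n_{j+1}\le|x|<n_{j+2}$ and $j$ large, then
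$$C(x)\le K(x)+O(1)\le K^{t'}(x)-p(j)/2+O(1)\le C^t(x)-p(j)/2+o(p(j)).$$
Since $f(|x|)=O(f_j)=o(p(j))$, the difference $C^t(x)-C(x)$ eventually exceeds every multiple of $\log\log|x|$.

Meeting these requirements together with those of Lemmas 4.5 and 4.6 yields the desired set. ∎

## 6 Conclusion

Outside the high degrees, the complexity that a depth notion guarantees is governed by its magnitude. For moderate sublinear magnitudes of $K$-depth the guaranteed rates are exactly those bounded by a multiple of the magnitude. For $O(1)$-deep$_C$ sets the optimal order of growth is $\log\log n$. The latter notion is strictly stronger than order-depth for $K$ and excludes Martin-Löf randomness.

Our separations do not distinguish constant factors, which leaves two questions. For a moderate recursive order $f=o(n)$, does every $f$-deep$_K$ set compute a $2f$-deep$_K$ set? Does every non-high $O(1)$-deep$_C$ set compute a $(c\log\log n)$-complex set for each $c$?
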